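\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Bad Noetherian domains and the Mori--Nagata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Noetherian domain of dimension at most two has Noetherian normalization, and this fails in dimension three. We show that for a local domain the dimension that matters is that of the nilradical of its completion. If the nilradical has dimension at most two, then the normalization is Noetherian, whatever the dimension of the ring. If it has dimension at least three, then some local domain with the same completion has non-Noetherian normalization. More generally, we determine for every complete local ring, in any characteristic, which of four kinds of normalization occur among the domains having that completion. We also construct a three-dimensional Noetherian domain whose normalization is locally finite but not Noetherian.
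\end{abstract}

\maketitle

\section{Introduction}

In 1930 Krull proved that a one-dimensional local Noetherian domain has finite normalization exactly when its completion is reduced \cite{Krull}, and a few years later Akizuki showed that both conditions can fail \cite{Akizuki}. Olberding \cite{Olb} has unified many of the subsequent one-dimensional examples by means of derivations, and has described large classes of discrete valuation rings that occur as their normalizations. In dimension one, the loss of finiteness is the worst that can happen: by the Krull--Akizuki theorem, all overrings remain Noetherian.

Higher dimensions allow worse behavior. By the theorem of Mori and Nagata, the normalization $\overline R$ of a two-dimensional Noetherian domain $R$ is Noetherian \cite[(33.12)]{Nagata}, but a ring between $R$ and $\overline R$ need not be. In dimension three, $\overline R$ itself need not be Noetherian. Both failures were discovered by Nagata \cite[Appendix, Examples 4 and 5]{Nagata}; further examples are in \cite{David, NishEx}. Thus there are two classical reasons for a local domain to have Noetherian normalization: its dimension is at most two, or its completion is reduced. In this article we show that these are the extreme cases of a single theorem, and that this theorem is the best that can be deduced from the completion.

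For a local Noetherian ring $R$, let
$$\nu(R)=\dim \nil(\widehat R)$$
be the dimension of the nilradical of $\widehat R$ as an $\widehat R$-module. This is the dimension of the locus where $\widehat R$ is not reduced. It is at most $\dim R$, and it is $-\infty$ when $\widehat R$ is reduced. (The same number governs the existence of limits for graded families of ideals \cite{Cutkosky}.) In Theorem~\ref{positive} we prove, for a local Noetherian domain $R$ of any dimension, that {\it if $\nu(R)\le 2$, then $\overline R$ is Noetherian, and if $\nu(R)\le1$, then so is every ring between $R$ and $\overline R$}. The hypothesis passes to the local rings of all birational models of $R$ and to finite separable extensions (Corollary~\ref{models}).

The converse holds for every completion. To state it, divide the local Noetherian domains $R$ that are not fields into four types:
\begin{itemize}
\item[(I)] $\overline R$ is finite over $R$;
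\item[(II)] $\overline R$ is not finite over $R$, but every ring between $R$ and $\overline R$ is Noetherian;
\item[(III)] $\overline R$ is Noetherian, but some ring between $R$ and $\overline R$ is not;
\item[(IV)] $\overline R$ is not Noetherian.
\end{itemize}
The rings studied in \cite{Olb} that are Noetherian and analytically ramified are of type (II). Now let $T$ be the completion of any local Noetherian domain that is not a field, and let $N$ be its nilradical. Theorem~\ref{classification} determines which types have completion $T$:
\begin{center}
\begin{tabular}{c|l}
Type & occurs with completion $T$ if and only if\\ \hline
(I) & $N$ has no associated prime of dimension $1$\\
(II) & $N$ has an associated prime of dimension $1$\\
(III) & $\dim N\ge2$\\
(IV) & $\dim N\ge3$
\end{tabular}
\end{center}
There is no restriction on the characteristic or the residue field. In particular, the phenomena found by Nagata occur with every completion that Theorem~\ref{positive} does not rule out. The theorem classifies completions: when $\nu(R)\ge 3$, the completion alone does not decide whether a given $\overline R$ is Noetherian.

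The positive results, in Section 3, combine theorems of Matijevic \cite{Matijevic} and Nishimura \cite{NishKrull} with an analysis of the nilradical of $\overline R\otimes_R\widehat R$. For the converse we need domains with prescribed completion whose normalization can be controlled. Lech \cite{Lech} characterized the completions of local domains, and Heitmann \cite{Heitmann} those of factorial local domains. The first row of the table is already contained in Heitmann's theorem when $T$ has depth at least two. In Section 4 we adapt Heitmann's method of adjoining generic elements, and we borrow from Charters and Loepp \cite{CL} the device of making the subring map onto many quotients of $T$. We work with subfields and valuation rings in place of factorial subrings. This allows us to impose normality along an arbitrary set of depth one primes, and it keeps the proof short and self-contained. The classification follows in Section 5. In Section 6 we use a variant of Hochster's infinite tensor products \cite{Hochster} to show that Theorem~\ref{positive} does not extend to domains with infinitely many maximal ideals, even when all the completions are reduced.

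\medskip

Rings are commutative with identity. The {\it normalization} $\overline R$ of a domain $R$ is its integral closure in its quotient field, and an algebra is {\it finite} if it is finitely generated as a module. The {\it dimension} of a prime ideal $\q$ of a ring $T$ is $\dim T/\q$. A module over a local ring $(R,\m)$ is {\it $\m$-torsion} if each of its elements is annihilated by a power of $\m$. We write $\ell$ for length.

\section{Preliminaries on normalization and completion}

We collect here the known results on which the proofs depend.

\smallskip

{\bf (2.1)} {\it Normalization.} The normalization of a Noetherian domain is a Krull domain \cite[(33.10)]{Nagata}. A Krull domain $S$ is Noetherian provided that $S/P$ is Noetherian for every height one prime $P$; see \cite{NishKrull} or \cite[Theorem 12.7]{Matsumura}. The integral closure of a reduced complete local Noetherian ring in its total quotient ring is finite \cite[Section 32]{Nagata}. Finally, by the Eakin--Nagata theorem, if a Noetherian ring is finite over a subring, then the subring is Noetherian \cite[Theorem 3.7]{Matsumura}.

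\smallskip

{\bf (2.2)} {\it Global transforms.} The {\it global transform} of a Noetherian domain $D$ consists of the elements $z$ of its quotient field for which $D/(D:_Dz)$ is Artinian. Matijevic \cite{Matijevic} proved that if $E$ is a ring between $D$ and its global transform, then $E/aE$ is finite over $D$ for each nonzero $a\in D$. Hence $E$ is Noetherian. We use this in the following form: {\it Let $(R,\m)$ be a local Noetherian ring, and let $D\subseteq E$ be $R$-algebras that are domains. If $D$ is finite over $R$, $\m D\ne0$, and $E/D$ is $\m$-torsion, then $E$ is Noetherian.}

\smallskip

{\bf (2.3)} {\it Passage to the completion.} Let $(R,\m)$ be a local Noetherian domain that is not a field. We use the following notation throughout Sections 3 and 5: $K$ is the quotient field of $R$, $S=\overline R$, $(T,M)$ is the completion of $R$, $N=\nil(T)$, and $W=R\setminus\{0\}$. By flatness the elements of $W$ are nonzerodivisors in $T$. For a ring $E$ between $R$ and $K$, set
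$$E_T=E\otimes_RT\subseteq W^{-1}T,\qquad N_E=\nil(E_T)=E_T\cap W^{-1}N.$$
Since $N\subseteq N_E\subseteq W^{-1}N$, the $T$-modules $N_E$ and $N$ have the same associated primes and the same support. Faithful flatness gives $K\cap T=R$, and $\fa E_T\cap E=\fa$ for each ideal $\fa$ of $E$. It also shows that an $R$-module $C$ is $\m$-torsion if and only if $\Supp_T(C\otimes_RT)\subseteq\{M\}$, in which case $C\otimes_RT=C$.

\smallskip

{\bf (2.4)} {\it Lech's conditions.} We say that a complete local Noetherian ring $T$ satisfies {\it Lech's conditions} if it has positive depth and every nonzero element of its prime subring is a nonzerodivisor in $T$. By flatness, the completion of a local Noetherian domain that is not a field satisfies these conditions. The converse is the main theorem of \cite{Lech}; it also follows from Theorem~\ref{construction}.

\section{Noetherian normalization}

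We keep the notation of (2.3). The first lemma says that, after a finite extension, all of the normalization is accounted for by nilpotent elements.

\begin{lem}\label{large}
There is a finite $R$-subalgebra $A$ of $S$ such that $S_T=A_T+N_S$. For every such $A$ and every nonzero $x\in R$:
\begin{itemize}
\item[(1)] $(S/A)\otimes_RT\cong N_S/N_A$;
\item[(2)] $\big(S/(A+xS)\big)\otimes_RT$ is a homomorphic image of $N_S/xN_S$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $S_T/N_S$ is integral over $T/N$. It lies in $W^{-1}(T/N)$, and hence in the total quotient ring of $T/N$. By (2.1) it is a finite $T$-module, so it is generated by the images of finitely many elements of $S$. Let $A$ be the $R$-algebra that these elements generate. Statements (1) and (2) follow from $S_T=A_T+N_S$ and $A_T\cap N_S=N_A$.
\end{proof}

We call a subalgebra $A$ as in the lemma {\it large}. Every finite $R$-subalgebra of $S$ is contained in a large one.

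The next proposition belongs to the theory of Noetherian pairs begun by Wadsworth \cite{Wadsworth}; see also \cite{Anderson, Itoh}. We include a proof of the form that we need.

\begin{prop}\label{pairs}
Every ring between $R$ and $S$ is Noetherian if and only if $S/A$ is $\m$-torsion for some finite $R$-subalgebra $A$ of $S$.
\end{prop}

\begin{proof}
Suppose $S/A$ is $\m$-torsion, and let $E$ be a ring between $R$ and $S$. The compositum $EA$ is Noetherian by (2.2). It is finite over $E$, so $E$ is Noetherian by (2.1).

Now suppose that no such $A$ exists. We construct finite $R$-subalgebras $R=E_0\subseteq E_1\subseteq\cdots$ of $S$ such that each map $E_i/\m E_i\to E_{i+1}/\m E_{i+1}$ is injective but not surjective. Given $E_i$, choose $s\in S$ such that $\m^ns\not\subseteq E_i$ for all $n$, and let $F=E_i[s]$. By the Artin--Rees lemma there is $n$ with $\m^{n+1}F\cap E_i\subseteq\m E_i$. The ring $E_{i+1}=E_i+\m^nF$ properly contains $E_i$, and
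$$\m E_{i+1}\cap E_i=(\m E_i+\m^{n+1}F)\cap E_i=\m E_i.$$
So the map is injective, and by Nakayama's lemma it is not surjective.

Let $E=\bigcup_iE_i$. Then $E/\m E$ has infinite dimension over $R/\m$. Choose $0\ne x\in\m$. If $R+xE$ were Noetherian, then its ideal $xE\cong E$ would be finitely generated, and so $E/xE$ would be finite over $R$. Hence $R+xE$ is not Noetherian.
\end{proof}

\begin{prop}\label{finite}
Suppose that every ring between $R$ and $S$ is Noetherian. Then $S$ is finite over $R$ if and only if $N$ has no associated prime of dimension $1$.
\end{prop}

\begin{proof}
Suppose that $S$ is finite, so that $S_T$ is the product of the completions of $S$ at its maximal ideals. If $N$ has an associated prime of dimension $1$, then so does $N_S$, first as a $T$-module and hence as an $S_T$-module. Thus for some maximal ideal $\n$ of $S$, the completion of $S_\n$ is not reduced and has an associated prime of dimension $1$. The latter implies $\depth S_\n\le1$. Since $S_\n$ is normal, it is a discrete valuation ring, and its completion is reduced. This is a contradiction.

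Conversely, suppose $N$ has no associated prime of dimension $1$. By Proposition~\ref{pairs} there is a large $A$ such that $S/A$ is $\m$-torsion. Then $S/A\cong N_S/N_A$ by Lemma~\ref{large}. Since $H^0_M(N_S)=0$, this module embeds in $H^1_M(N_A)$, and it suffices to show that $H^1_M(N_A)$ has finite length. Write $T$ as a quotient of a complete regular local ring $P$ of dimension $e$. By local duality, $H^1_M(N_A)$ is dual to $\Ext_P^{e-1}(N_A,P)$. A nonmaximal prime in the support of this module has height $e-1$ and is associated to $N_A$. By (2.3) there is no such prime.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{positive}
Let $R$ be a local Noetherian domain.
\begin{itemize}
\item[(1)] If $\nu(R)\le1$, then every ring between $R$ and $\overline R$ is Noetherian.
\item[(2)] If $\nu(R)\le2$, then $\overline R$ is Noetherian.
\end{itemize}
\end{thm}

\begin{proof}
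We may assume that $R$ is not a field. Fix a large subalgebra $A$ of $S$.

(1) A nonmaximal prime $Q\in\Supp N$ is minimal in $\Supp N$, so it is associated to $T$ and disjoint from $W$. Hence $(W^{-1}N)_Q=N_Q$. It follows that $N_S/N_A$ is supported only at $M$. By Lemma~\ref{large}, $S/A$ is $\m$-torsion, and Proposition~\ref{pairs} applies.

(2) Let $0\ne x\in\m$. Since $x$ is a nonzerodivisor on $N$, we have $\dim N/xN\le1$. So $\Supp N\cap V(x)$ contains only finitely many nonmaximal primes $Q_1,\ldots,Q_r$, and each of them is minimal in the support of $N/xN$.

\smallskip

{\sc Claim 1:} For $Q\in\{Q_1,\ldots,Q_r\}$, the $T_Q$-module $(N_S/xN_S)_Q$ has finite length.

\smallskip

The module $N_Q/xN_Q$ has finite length, so $\dim N_Q\le1$. Let $H$ be a finitely generated $T_Q$-module with $N_Q\subseteq H\subseteq(N_S)_Q$. Then $H/N_Q$ has support inside that of $N_Q$, and it is annihilated by an element of $W$. This element lies in no minimal prime of $\Supp N$. Hence $H/N_Q$ has finite length, so the kernel and cokernel of multiplication by $x$ on it have equal length. As $x$ is a nonzerodivisor on $H$, the snake lemma gives
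$$\ell(H/xH)=\ell(N_Q/xN_Q).$$
Now $(N_S/xN_S)_Q$ is the direct limit of the modules $H/xH$, so its length is at most $\ell(N_Q/xN_Q)$.

\smallskip

{\sc Claim 2:} There is a finite $R$-subalgebra $A'$ of $S$ such that $S/(A'+xS)$ is $\m$-torsion.

\smallskip

Let $C=S/(A+xS)$. By Lemma~\ref{large}(2), the support of $C\otimes_RT$ lies in $\{Q_1,\ldots,Q_r,M\}$, and by Claim 1 each $C\otimes_RT_{Q_i}$ is finitely generated. Choose finitely many elements of $S$ whose images generate all $r$ of these modules, and adjoin them to $A$ to obtain $A'$. Then $\big(S/(A'+xS)\big)\otimes_RT$ is supported only at $M$, which proves the claim.

\smallskip

Now let $P$ be a height one prime of $S$. If $\m\subseteq P$, then $S/P$ is a field. Otherwise choose $0\ne x\in P\cap R$, take $A'$ as in Claim 2, and let $D$ be the image of $A'$ in $S/P$. Then $\m D\ne0$ and $(S/P)/D$ is $\m$-torsion, so $S/P$ is Noetherian by (2.2). By (2.1), $S$ is Noetherian.
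\end{proof}

For example, a three-dimensional local Noetherian domain has Noetherian normalization as soon as its completion is generically reduced. To extend the theorem to algebras over $R$, we observe that $\nu$ does not increase under the usual operations of birational geometry.

\begin{lem}\label{monotone}
Let $B$ be a local domain that contains $R$ and is essentially of finite type over $R$. If the quotient field $F$ of $B$ is finite and separable over $K$, then $\nu(B)\le\nu(R)$.
\end{lem}

\begin{proof}
The ring $B_T=B\otimes_RT$ is excellent and faithfully flat over $B$. Let $T'$ be its localization at a prime lying over the maximal ideal of $B$. The map $\widehat B\to\widehat{T'}$ is flat and local, so $\nil(\widehat B)\otimes_{\widehat B}\widehat{T'}$ embeds in $\nil(\widehat{T'})$. By excellence the latter is $\nil(T')\otimes_{T'}\widehat{T'}$. Therefore $\nu(B)\le\dim\nil(T')$.

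It remains to show that each associated prime $\q'$ of $\nil(B_T)$ has dimension at most $\nu(R)$. By flatness $\q'\cap B=0$, so $\q'$ extends to a prime of $F\otimes_KW^{-1}T$ in the support of its nilradical. By separability this nilradical is $F\otimes_KW^{-1}N$. Hence $\q=\q'\cap T$ lies in $\Supp N$. The domain $B_T/\q'$ is algebraic and essentially of finite type over $T/\q$, so the dimension inequality \cite[Theorem 15.5]{Matsumura} gives $\dim B_T/\q'\le\dim T/\q\le\nu(R)$.
\end{proof}

\begin{cor}\label{models}
Let $R$ be a local Noetherian domain with $\nu(R)\le2$. Let $B$ be a semilocal domain that contains $R$, is essentially of finite type over $R$, and has quotient field finite and separable over that of $R$. Then $\overline B$ is Noetherian. In particular, the integral closure of $R$ in any finite separable extension of its quotient field is Noetherian.
\end{cor}

\begin{proof}
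By Lemma~\ref{monotone} and Theorem~\ref{positive}, $\overline B\otimes_BB_\n$ is Noetherian for each of the finitely many maximal ideals $\n$ of $B$. Hence $\overline B$ is Noetherian. The integral closure of $R$ in a finite separable extension is the normalization of a finite $R$-algebra $B$ of this kind.
\end{proof}

\section{Subfields of the total quotient ring}

In this section $(T,M)$ is a complete local Noetherian ring satisfying Lech's conditions, $k=T/M$, and $\cQ$ is the total quotient ring of $T$. We fix a set $\Sigma$ of nonmaximal primes of $T$ such that
$$\Ass T\subseteq\Sigma\qquad\text{and}\qquad\depth T_\rr\le1\ \text{ for all }\rr\in\Sigma.$$
Our goal is Theorem~\ref{construction}, in which the domain is obtained by intersecting $T$ with a subfield of $\cQ$.

We begin with cardinalities. Let $\Lambda\subseteq T$ be a set of representatives for $k$. For $z\in M$, let $\Theta(z)$ be the family of sums $\sum_{n\ge0}\lambda_nz^n$, indexed by the sequences $(\lambda_n)$ in $\Lambda$. Two members with different indices differ by a unit multiple of a power of $z$. So they are distinct modulo every prime that does not contain $z$. Since $T$ has a nonmaximal prime and embeds in $\prod_nT/M^n$, it follows that
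$$\kappa:=|T|=|k|^{\aleph_0}.$$
This cardinal is uncountable. We call a set {\it small} if its cardinality is less than $\kappa$.

\begin{lem}\label{avoid}
If $\Gamma$ is a small set of nonmaximal primes of $T$, then some $z\in M$ lies in no member of $\Gamma$.
\end{lem}

\begin{proof}
Write $M=(z_1,\ldots,z_e)$. We find elements $y_i\in M$ such that a member of $\Gamma$ contains $y_i$ only if it contains all of $z_1,\ldots,z_i$; then $z=y_e$ will do. Take $y_1=z_1$ and $y_{i+1}=z_{i+1}+\tau y_i$, with $\tau\in\Theta(y_i)$. Each $\rr\in\Gamma$ not containing $y_i$ contains $y_{i+1}$ for at most one index $\tau$, so we can choose $\tau$ to avoid all of these. If $\rr\in\Gamma$ contains both $y_i$ and $y_{i+1}$, then it contains $z_1,\ldots,z_{i+1}$.
\end{proof}

For $\rr\in\Sigma$, the ring $T_\rr$ is a subring of $\cQ_\rr=\cQ\otimes_TT_\rr$. For $z\in\cQ$, we write $z\in T_\rr$ if the image of $z$ in $\cQ_\rr$ lies in $T_\rr$; this means that $(T:_Tz)\not\subseteq\rr$. A subfield $L$ of $\cQ$ embeds in $\cQ_\rr$, and we set $L_\rr=L\cap T_\rr$. An element of $L_\rr$ that is a unit in $T_\rr$ is a unit in $L_\rr$. Thus $L_\rr$ is quasilocal, and its residue field embeds in the residue field $k(\rr)$ of $T_\rr$.

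Call $L$ {\it admissible} if $L_\rr$ is a valuation ring of $L$, possibly $L$ itself, for every $\rr\in\Sigma$. The union of a chain of admissible fields is admissible. By Lech's conditions $\cQ$ contains a prime field. This field is admissible, since in characteristic $0$ each $L_\rr$ contains the localization of $\mathbb Z$ at a prime ideal. Define
$$\Sigma(L)=\Ass T\cup\{\rr\in\Sigma:L_\rr\ne L\}.$$
Let $z=c/e$, where $c,e\in T$ and $e$ is a nonzerodivisor. If $\rr\in\Sigma$ and $z\notin T_\rr$, then $e\in\rr$. Since $\depth T_\rr\le1$, this forces $\rr\in\Ass(T/eT)$. So each element of $L$ accounts for only finitely many members of $\Sigma(L)$, and
$$|\Sigma(L)|\le\max(|L|,\aleph_0).$$

The following lemma is the basic step of the construction.

\begin{lem}\label{step}
Let $L$ be a small admissible field, let $t\in T$, and let $J$ be an ideal of $T$. Suppose that for each $\rr\in\Sigma(L)$ there are $\alpha,\pi\in L$, with $\pi\ne0$, such that in $\cQ_\rr$,
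$$JT_\rr=\pi T_\rr\qquad\text{and}\qquad t-\alpha\in\pi T_\rr.$$
Then there is $u\in t+J$ such that $L(u)$ is a small admissible subfield of $\cQ$.
\end{lem}

\begin{proof}
Write $J=(j_1,\ldots,j_m)$, and use Lemma~\ref{avoid} to choose $z\in M$ outside all members of $\Sigma(L)$. For $\tau\in\Theta(z)$, let
$$u_\tau=t+\tau j_1+\tau^2j_2+\cdots+\tau^mj_m.$$
Fix $\rr\in\Sigma(L)$, with its elements $\alpha$ and $\pi$. Then $w_\tau=(u_\tau-\alpha)/\pi$ lies in $T_\rr$. Its residue is the value, at the residue of $\tau$, of a polynomial over $k(\rr)$ that does not depend on $\tau$. This polynomial is not constant, since some $j_b/\pi$ is a unit in $T_\rr$. The members of $\Theta(z)$ have distinct residues. Therefore the residue of $w_\tau$ is algebraic over the residue field of $L_\rr$ for at most $\max(|L|,\aleph_0)$ choices of $\tau$.

The same cardinal bounds $|\Sigma(L)|$, and it is less than $\kappa$. So we can choose $u=u_\tau$ such that, for every $\rr\in\Sigma(L)$, the corresponding element $w=(u-\alpha)/\pi$ has residue transcendental over the residue field of $L_\rr$.

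If $\q\in\Ass T$, then $\cQ_\q=T_\q$ and $L_\q=L$, so the residue of $u$ in $k(\q)$ is transcendental over $L$. Every maximal ideal of $\cQ$ is extended from such a prime $\q$. Hence $f(u)$ is a unit of $\cQ$ for each nonzero $f\in L[X]$, and $L'=L(u)$ is a small subfield of $\cQ$.

To see that $L'$ is admissible, first let $\rr\in\Sigma(L)$. Then $L'=L(w)$. Since $L_\rr$ is a valuation ring, each nonzero element of $L'$ has the form $\gamma f(w)/g(w)$, where $0\ne\gamma\in L$ and each of $f,g\in L_\rr[X]$ has a unit coefficient. By the choice of $w$, both $f(w)$ and $g(w)$ are units in $T_\rr$. One of $\gamma,\gamma^{-1}$ lies in $T_\rr$, so $L'_\rr$ is a valuation ring of $L'$.

Next let $\rr\in\Sigma\setminus\Sigma(L)$. Then $L[u]\subseteq T_\rr$, so $L'_\rr$ contains the localization of the principal ideal domain $L[u]$ at a prime ideal. Again $L'_\rr$ is a valuation ring of $L'$.
\end{proof}

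\begin{lem}\label{closing}
Let $L$ be a small admissible field, and let $c,y_1,\ldots,y_n\in L\cap T$ with $c\in(y_1,\ldots,y_n)T$. Then there is a finitely generated admissible extension $L'$ of $L$ in $\cQ$ such that $c\in(y_1,\ldots,y_n)(L'\cap T)$.
\end{lem}

\begin{proof}
We may assume that each $y_i$ is nonzero, and hence a unit in $\cQ$. If $n=1$, then $c/y_1\in L\cap T$. Let $n>1$, write $c=\sum_it_iy_i$ with $t_i\in T$, and set
$$I=(y_1,\ldots,y_{n-1})T,\qquad J=(I:_Ty_n).$$
We check that Lemma~\ref{step} applies to $t_n$ and $J$. Let $\rr\in\Sigma(L)$. Since $L_\rr$ is a valuation ring, $IT_\rr=yT_\rr$ for some $y\in\{y_1,\ldots,y_{n-1}\}$. If $y_n\in yL_\rr$, then $JT_\rr=T_\rr$, and we take $\alpha=0$ and $\pi=1$. Otherwise $\pi=y/y_n$ lies in $L_\rr$, and $JT_\rr=(yT_\rr:y_n)=\pi T_\rr$. With $\alpha=c/y_n$ we then have
$$t_n-\alpha=-\frac1{y_n}\sum_{i<n}t_iy_i\in\pi T_\rr.$$
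Thus there is $u\in t_n+J$ such that $L(u)$ is small and admissible. Now $c-uy_n\in L(u)\cap I$, and induction on $n$ completes the proof.
\end{proof}

\begin{thm}\label{construction}
Let $T$ satisfy Lech's conditions, and let $\Sigma$ be a set of nonmaximal primes of $T$ that contains $\Ass T$ and satisfies $\depth T_\rr\le1$ for all $\rr\in\Sigma$. Then there is a local Noetherian domain $R\subseteq T$ with completion $T$ such that:
\begin{itemize}
\item[(1)] $R\to T/J$ is surjective for every ideal $J$ of $T$ that is contained in no member of $\Sigma$;
\item[(2)] $(T:_Ts)\not\subseteq\rr$ for all $s\in\overline R$ and $\rr\in\Sigma$.
\end{itemize}
\end{thm}

\begin{proof}
Consider the pairs $(t,J)$, where $t\in T$ and $J$ is as in (1), together with the tuples $(c,y_1,\ldots,y_n)$ in $T$ such that $c\in(y_1,\ldots,y_n)T$. There are $\kappa$ of these objects. List them by the ordinals $\beta<\kappa$ so that each object appears $\kappa$ times, and hence at a cofinal set of indices.

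We define a chain of admissible fields $L_\beta$, starting with the prime field and taking unions at limit ordinals. Suppose that $L_\beta$ has been defined.
\begin{itemize}
\item If the object with index $\beta$ is a pair $(t,J)$, apply Lemma~\ref{step}, with $\alpha=0$ and $\pi=1$, to obtain a field $L_{\beta+1}$ that meets $t+J$.
\item If it is a tuple with all entries in $L_\beta$, let $L_{\beta+1}$ be the field given by Lemma~\ref{closing}.
\item Otherwise let $L_{\beta+1}=L_\beta$.
\end{itemize}
Each step adjoins finitely many elements, so $|L_\beta|\le\max(|\beta|,\aleph_0)<\kappa$ and the recursion can continue.

Let $L=\bigcup_\beta L_\beta$ and $R=L\cap T$. Then $L$ is admissible, and $R$ is a quasilocal domain with maximal ideal $\m=M\cap R$. Statement (1) holds by construction. Each finite subset of $L$ lies in some $L_\beta$, so the construction also gives $\fa T\cap R=\fa$ for every finitely generated ideal $\fa$ of $R$. Consequently, ascending chains of finitely generated ideals of $R$ stabilize, and $R$ is Noetherian.

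By (1), $R\to T/M^i$ is surjective for all $i$. The case $i=2$ and Nakayama's lemma give $\m T=M$. Hence $M^i\cap R=\m^i$ and $R/\m^i\cong T/M^i$ for all $i$, so $\widehat R=T$. Finally, for $\rr\in\Sigma$ the valuation ring $L_\rr$ contains $R$, and therefore it contains $\overline R$. This is (2).
\end{proof}

\begin{rem}\label{extended}
{\em If $J$ is as in (1), then so is $MJ$. By Nakayama's lemma, any generating set of $J$ can therefore be replaced by one of the same size consisting of elements of $R$.}
\end{rem}

\section{Prescribed completion}

We obtain all four types from Theorem~\ref{construction} by three choices of $\Sigma$. The primes in $\Sigma$ prevent elements from entering the normalization. The next lemma shows that the primes left out of $\Sigma$ force elements to enter it. We return to the notation of (2.3).

\begin{lem}\label{divide}
If $0\ne x\in R$ and $R\to T/xT$ is surjective, then $N\subseteq xN_S$.
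\end{lem}

\begin{proof}
Let $n\in N$, and choose $r\in R$ and $t\in T$ with $r=n+xt$. Then $r/x-t=n/x$ is nilpotent in $W^{-1}T$, so $R[r/x]\otimes_RT=T[r/x]$ is finite over $T$. By faithful flatness, $R[r/x]$ is finite over $R$. Thus $r/x\in S$, and $n/x\in N_S$.
\end{proof}

\begin{prop}\label{extremes}
Let $T$ satisfy Lech's conditions, and let $N=\nil(T)$.
\begin{itemize}
\item[(1)] $T$ is the completion of a local Noetherian domain of type {\rm(I)} or {\rm(II)}.
\item[(2)] If $\dim N\ge2$, then $T$ is the completion of a local Noetherian domain of type {\rm(III)}.
\end{itemize}
\end{prop}

\begin{proof}
(1) Apply Theorem~\ref{construction} with $\Sigma$ the set of all nonmaximal primes $\rr$ such that $\depth T_\rr\le1$. Let $s=c/e\in S$, with $c,e\in R$. Since $T/(T:_Ts)$ embeds in $T/eT$, each of its associated primes $\rr$ has $\depth T_\rr=1$. By Theorem~\ref{construction}(2), none of them is in $\Sigma$, so the only possibility is $M$. Hence $\m^is\subseteq T\cap K=R$ for some $i$. Thus $S/R$ is $\m$-torsion, and Proposition~\ref{pairs} applies.

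(2) Apply Theorem~\ref{construction} with $\Sigma=\Ass T$. Then $R\to T/xT$ is surjective for every nonzero $x\in R$, so $N_S=W^{-1}N$ by Lemma~\ref{divide}. Let $A$ be any large subalgebra of $S$. Since $N_S=xN_S$, Lemma~\ref{large}(2) gives $S=A+xS$ for every nonzero $x\in R$. So each ring $S/xS$ is finite over $R$. Every nonzero ideal of $S$ contains such an $x$, and hence $S$ is Noetherian.

Now fix $0\ne x\in\m$. As $\dim N\ge2$, there is a nonmaximal prime $Q\in\Supp N$ containing $x$. The module $(N_S)_Q$ is nonzero and divisible by $x$, so it is not finitely generated. Therefore $(N_S/N_A)_Q\ne0$, and $S/A$ is not $\m$-torsion. This holds for every large $A$, so by Proposition~\ref{pairs} some ring between $R$ and $S$ is not Noetherian.
\end{proof}

In the proof of (2), $S/A$ is a divisible module. This is the feature of the one-dimensional examples that is central to \cite{Olb}, and it reappears in higher dimensions in \cite{OlbCounter}. A non-Noetherian normalization arises when we impose divisibility along one hypersurface and normality everywhere else.

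\begin{thm}\label{nonnoetherian}
Let $T$ satisfy Lech's conditions, and suppose $\dim\nil(T)\ge3$. Then $T$ is the completion of a local Noetherian domain $(R,\m)$ whose normalization $S$ is not Noetherian. Moreover, $R$ can be chosen to have a nonzero element $x\in\m$ such that $R[1/x]$ is normal, $S/xS$ is finite over $R$, and some ideal of $S$ generated by two elements is not closed in the $x$-adic topology.
\end{thm}

\begin{proof}
Let $N=\nil(T)$, and choose $\q\in\Ass N$ of dimension $d\ge3$. Choose a nonzerodivisor $x\in M$. Let $\Sigma$ be the set of primes $\rr$ such that $x\notin\rr$ and $\depth T_\rr\le1$. These primes are nonmaximal, and they include the associated primes of $T$. Let $R$ be the domain given by Theorem~\ref{construction}. By Remark~\ref{extended}, we may multiply $x$ by a unit and assume $x\in\m$.

\smallskip

{\sc Claim 1:} $S\subseteq T[1/x]$ and $N_S=N[1/x]$.

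\smallskip

Let $s\in S$. As in the proof of Proposition~\ref{extremes}(1), each associated prime $\rr$ of $T/(T:_Ts)$ has $\depth T_\rr=1$ and is not in $\Sigma$. So $\rr$ contains $x$, and hence $s\in T[1/x]$. It follows that $N_S\subseteq N[1/x]$. For the reverse inclusion, note that no power of $x$ lies in a member of $\Sigma$. Thus $R\to T/x^jT$ is surjective for all $j$, and Lemma~\ref{divide} applies.

\smallskip

By Claim 1, $S\subseteq K\cap T[1/x]=R[1/x]$, so $R[1/x]$ is normal. Also $N_S=xN_S$, so $S/xS$ is finite over $R$ by Lemma~\ref{large}(2).

\smallskip

{\sc Claim 2:} There are $n\in N$ and an ideal $J$ of $T$, generated by two elements and contained in no member of $\Sigma$, such that $n\notin JT[1/x]$.

\smallskip

Since $d\ge3$, the minimal primes of $\q+xT$ are nonmaximal. Choose $a\in M$ outside these primes and outside the associated primes of $T$. Then $\q+(x,a)$ has dimension $d-2\ge1$, so its minimal primes are nonmaximal as well. Choose $b\in M$ outside these primes and outside the nonmaximal associated primes of $T/aT$.

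A member of $\Sigma$ that contains $a$ is a nonmaximal associated prime of $T/aT$. Hence no member of $\Sigma$ contains both $a$ and $b$. Furthermore,
$$\dim T/(\q+(a,b))\ge d-2>d-3=\dim T/(\q+(x,a,b)),$$
so some prime $Q$ contains $\q+(a,b)$ but not $x$. As $Q\in\Supp N$, there is $n\in N$ with nonzero image in $T_Q$. By Krull's intersection theorem, $n\notin(a^i,b^i)T_Q$ for some $i$. The ideal $J=(a^i,b^i)T$ satisfies the claim.

\smallskip

By Remark~\ref{extended}, $J=\fa T$ for an ideal $\fa$ of $R$ generated by two elements. By Theorem~\ref{construction}(1), there is $r\in R$ with $r-n\in J$. For each $j\ge1$, Claim 1 gives $n\in x^jS_T$, and so by faithful flatness
$$r\in(\fa S_T+x^jS_T)\cap S=\fa S+x^jS.$$
On the other hand, $r\notin\fa S$. For otherwise Claim 1 would give $r\in JT[1/x]$, and then $n\in JT[1/x]$, contrary to Claim 2. Therefore $\fa S$ is not closed in the $x$-adic topology. Since $S$ is integral over $R$, the element $x$ lies in the Jacobson radical of $S$. By Krull's intersection theorem, $S$ is not Noetherian.
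\end{proof}

We now assemble the classification stated in the introduction.

\begin{thm}\label{classification}
Let $T$ be a complete local Noetherian ring satisfying Lech's conditions, and let $N=\nil(T)$. Then $T$ is the completion of a local Noetherian domain
\begin{itemize}
\item[(1)] of type {\rm(I)} if and only if $N$ has no associated prime of dimension $1$;
\item[(2)] of type {\rm(II)} if and only if $N$ has an associated prime of dimension $1$;
\item[(3)] of type {\rm(III)} if and only if $\dim N\ge2$;
\item[(4)] of type {\rm(IV)} if and only if $\dim N\ge3$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{extremes}(1), some domain of type (I) or (II) has completion $T$. By Proposition~\ref{finite}, any such domain is of type (I) exactly when $N$ has no associated prime of dimension $1$. This proves (1) and (2). The conditions in (3) and (4) are necessary by Theorem~\ref{positive}. They are sufficient by Proposition~\ref{extremes}(2) and Theorem~\ref{nonnoetherian}, respectively.
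\end{proof}

Since $T$ has positive depth, a nonzero $N$ has positive dimension. So we obtain the optimal forms of the theorems of Krull, of Krull and Akizuki, and of Mori and Nagata.

\begin{cor}
Let $T$ satisfy Lech's conditions, and let $R$ range over the local Noetherian domains with completion $T$.
\begin{itemize}
\item[(1)] $\overline R$ is finite over $R$ for all $R$ if and only if $T$ is reduced.
\item[(2)] Every ring between $R$ and $\overline R$ is Noetherian for all $R$ if and only if $\dim\nil(T)\le1$.
\item[(3)] $\overline R$ is Noetherian for all $R$ if and only if $\dim\nil(T)\le2$. \qed
\end{itemize}
\end{cor}

\begin{rem}
{\em Let $k$ be any field, let $1\le e\le d$, and let
$$T=k[[X_1,\ldots,X_d,Y]]/(Y^2,X_{e+1}Y,\ldots,X_dY).$$
Then $T$ has dimension $d$ and satisfies Lech's conditions, and its nilradical is isomorphic to $k[[X_1,\ldots,X_e]]$. If $e=1$, only type (II) occurs. If $e=2$, exactly types (I) and (III) occur. If $e\ge3$, exactly types (I), (III) and (IV) occur. The dimension $d$ plays no role.}
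\end{rem}

\section{Domains with infinitely many maximal ideals}

The theorem of Mori and Nagata holds for all two-dimensional Noetherian domains, local or not. By Theorem~\ref{positive}, a Noetherian domain whose local rings all have $\nu\le2$ has a normalization that is locally Noetherian. In this section we show that the normalization need not be Noetherian, so that the word ``semilocal'' cannot be removed from Corollary~\ref{models} by a purely local argument.

\begin{thm}\label{global}
There is a three-dimensional Noetherian domain $R$ such that $\widehat{R_\m}$ is reduced for every maximal ideal $\m$, while $\overline R$ is not Noetherian.
\end{thm}

We first construct a single building block. Let $E$ be the homogeneous coordinate ring of a projectively normal complex abelian surface $Y\subseteq\mathbb P^n$. Then $E$ is a normal domain of dimension $3$. It has depth $2$ at its homogeneous maximal ideal, because $H^1(Y,\mathcal O_Y)\ne0$. Let $e_0,\ldots,e_n$ be a basis of $E_1$, let $u=(u_{ij})$ be a $4\times(n+1)$ matrix of indeterminates, and set
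$$\xi_i=\sum_ju_{ij}e_j,\qquad B=\CC[u][\xi_1,\xi_2,\xi_3,\xi_4]\subseteq E[u].$$
Let $\fb=(\xi_1,\ldots,\xi_4)B$. This ideal is prime, with $B/\fb=\CC[u]$. Let $O=B_\fb$.

\begin{lem}\label{block}
With this notation:
\begin{itemize}
\item[(1)] $B$ is flat over the polynomial ring $D=\CC[\xi_1,\xi_2,\xi_3]$. All its fibers are nonempty, and all except the one over the origin are geometrically integral.
\item[(2)] $O$ has dimension $3$, and its associated graded ring is geometrically reduced over its residue field $\CC(u)$.
\item[(3)] $\overline O$ is finite over $O$, and $\overline O/(\xi_1,\xi_2)\overline O$ has a nonzero element annihilated by $\fb$.
\end{itemize}
\end{lem}

\begin{proof}
The forms $\xi_1,\xi_2,\xi_3$ are a homogeneous system of parameters for $E\otimes_\CC\CC(u)$, and the generic projection of $Y$ to $\mathbb P^3$ is birational onto its image. Hence $E\otimes_\CC\CC(u)$ is the normalization of $B\otimes_{\CC[u]}\CC(u)$ and is finite over it. Moreover,
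$$B=\CC[u][X_1,\ldots,X_4]/(\Phi),$$
where $\Phi$ is irreducible and homogeneous in the $X_i$, and the coefficient of the pure power of $X_4$ in $\Phi$ is a nonzero polynomial in $u$.

(1) View $\Phi$ as a polynomial in $u$ and $X_4$ over $D$. It has a nonconstant term whose coefficient is a unit. So $B$ is flat over $D$ with nonempty fibers. The quotient field of $B$ is that of $E[u]$. Replacing $u_{10},u_{20},u_{30}$ by $\xi_1,\xi_2,\xi_3$, we can write this field as $F(\xi_1,\xi_2,\xi_3)$, where $F$ is an extension of $\CC$ over which these three elements are algebraically independent. This is a regular extension of $\CC(\xi_1,\xi_2,\xi_3)$. Hence the fibers are geometrically integral over a dense open subset of $\mathbb A^3$. The group $\mathrm{GL}_3(\CC)$ acts on $B$ through the first three rows of $u$, compatibly with its standard action on $D$. The translates of the open set cover the complement of the origin, and (1) follows.

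(2) The associated graded ring is $\CC(u)[X_1,\ldots,X_4]/(\Phi)$. In characteristic $0$, the irreducible form $\Phi$ remains squarefree over every extension field.

(3) The ring $\overline O$ is the localization of $E\otimes_\CC\CC(u)$ at its homogeneous maximal ideal, and it has depth $2$. Since it is normal and $(\xi_1,\xi_2)$ has height $2$, these two elements form a regular sequence. So the quotient has depth $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $C_0=\CC[x,y,z]$, and for $i\ge1$ let $\n_i=(x,y,z-i)$. Let $B_i$ be a copy of $B$, with ideal $\fb_i$ and local ring $O_i$. Make $B_i$ a $C_0$-algebra by identifying $(x,y,z-i)$ with $(\xi_1,\xi_2,\xi_3)$. Set
$$C_n=B_1\otimes_{C_0}\cdots\otimes_{C_0}B_n,\qquad C=\bigcup_nC_n.$$
The transition maps are faithfully flat. A flat algebra with integral fiber over a prime $\p$ extends $\p$ to a prime, so Lemma~\ref{block}(1) gives:
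\begin{quote}
$(*)$\ If $\p$ is a prime of $C_n$ and $\p\cap C_0\ne\n_j$ for all $j>n$, then $\p C_m$ is prime for all $m\ge n$, and $\p C$ is prime.
\end{quote}
In particular, $C$ is a domain. Let $M_i=\fb_iC$. Then $C/M_i$ is the tensor product over $\CC$ of the domains $B_i/\fb_i$ and $B_j/\n_iB_j$, for $j\ne i$. Hence $M_i$ is prime, $M_i\cap C_n=\n_iC_n$ for $n<i$, and $M_i\cap C_n=\fb_iC_n$ for $n\ge i$. Let $R$ be the localization of $C$ at the complement of $\bigcup_iM_i$.

\smallskip

{\sc Claim 1:} Each prime $\p$ of $C$ contained in $\bigcup_iM_i$ is contained in some $M_i$.

\smallskip

Let $I_n=\{i:\p\cap C_n\subseteq M_i\}$. The ideal $\p\cap C_n$ is generated by a finite-dimensional $\CC$-vector space, and such a space is not a countable union of proper subspaces. So $I_n$ is nonempty. The sets $I_n$ decrease with $n$. If one of them is finite, then they have a common element, and we are done.

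Otherwise each $\p\cap C_n$ lies in $\n_iC_n$ for infinitely many $i>n$. By $(*)$, $C_n/(x,y)$ is a Noetherian domain, and in it the ideals $(z-i)$, for $i>n$, are distinct primes of height one. A nonzero element lies in only finitely many of them. Hence $\p\cap C_n\subseteq(x,y)C_n$ for all $n$, and $\p\subseteq M_1$.

\smallskip

The ideals $M_i$ are pairwise comaximal, so by Claim 1 the maximal ideals of $R$ are the $M_iR$. Write $R_i=C_{M_i}$.

\smallskip

{\sc Claim 2:} $R_i$ is Noetherian of dimension $3$, $\widehat{R_i}$ is reduced, and $\overline{R_i}=\overline{O_i}\otimes_{O_i}R_i$.

\smallskip

The ring $R_i$ is the union of the localizations of the rings $C_n$, for $n\ge i$, at $\fb_iC_n$. These local rings are flat over $O_i$ and over one another, and $\fb_i$ generates all their maximal ideals. So $R_i$ is Noetherian and flat over $O_i$, with maximal ideal $\fb_iR_i$ \cite[Chapter 0, (10.3.1.3)]{EGA}. Its associated graded ring is obtained from that of $O_i$ by extending the residue field. By Lemma~\ref{block}(2) this ring is reduced of dimension $3$, and hence so is $\widehat{R_i}$.

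Because the characteristic is $0$, each local ring in the union is essentially smooth over $O_i$. Therefore $\overline{O_i}\otimes_{O_i}R_i$ is normal. It is finite over $R_i$ and lies in its quotient field, so it is $\overline{R_i}$.

\smallskip

{\sc Claim 3:} $R$ is Noetherian.

\smallskip

Let $\p\subseteq M_i$ be a prime of $C$. By Claim 2 there is $n\ge i$ such that $\p_n=\p\cap C_n$ generates $\p R_i$. Since $\p_n\cap C_0\subseteq\n_i$, statement $(*)$ shows that $\p_nC$ is prime. The primes $\p_nC$ and $\p$ both lie in $M_i$ and have the same extension to $R_i$, so they are equal. By Claim 1, every prime of $R$ is therefore finitely generated, and Cohen's theorem applies.

\smallskip

Finally, by Claim 2, Lemma~\ref{block}(3) and flatness, $\overline{R_i}/(x,y)\overline{R_i}$ has a nonzero element annihilated by $M_i$. This ring is a localization of $\overline R/(x,y)\overline R$. If $\overline R$ were Noetherian, then for each $i$ the ring $\overline R/(x,y)\overline R$ would have an associated prime containing $M_i$. Since the $M_i$ are pairwise comaximal, it would have infinitely many associated primes, which is impossible. Thus $\overline R$ is not Noetherian.
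\end{proof}

\end{document}
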